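\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\bigskip\noindent{\em Proof.} }
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\cg}{\operatorname{cov.gon}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tr}{\operatorname{Tr}}
\title{Gonality and irrationality of arithmetically Cohen--Macaulay varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the covering gonality of any smooth ACM variety in $\PP^N$ is at
least a positive constant, depending only on $N$, times its degree.  The ratio
of the two tends to $1$ as the least degree $s$ of a hypersurface containing
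the variety grows.  For large $s$ we extend Max Noether's theorem on plane
curves to all these varieties: a dominant map of least degree to a projective
space of the same dimension comes from a fibration of $\PP^N$ by linear spaces.
We apply this to arithmetically Gorenstein curves in $\PP^4$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

In this paper we study how the birational geometry of an arithmetically
Cohen--Macaulay (ACM) variety is controlled by its embedding.  The model is
Max Noether's theorem that the pencils of least degree on a smooth plane curve
are projections from points.  Peskine asked for an analogue for ACM curves in
$\PP^3$, Hartshorne \cite[3.12]{H1} asked about the gonality of arithmetically
Gorenstein (AG) curves in $\PP^4$, and the corresponding problem for complete
intersections of higher dimension was posed in \cite[4.1]{BDELU}.  We treat
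all dimensions and codimensions together.  No structure theorem for the
equations is used, and the variety need not be general in its family.

Let $X\subset\PP^N_\CC$ be an ACM variety of dimension $n$ and degree $d$,
smooth or with rational singularities, and let $s$ be the least degree of a
hypersurface containing it.  Our main result $(4.2)$ is that there are positive
constants $\alpha,C,\kappa$, depending only on $N$, with
\[
\max\{\alpha,\ 1-Cs^{-\kappa}\}\cdot d\ \le\ \cg(X)\ \le\ \irr(X)\ \le\ d .
\]
Moreover, once $s$ exceeds a bound depending only on $N$, every dominant map
$X\dashrightarrow\PP^n$ of degree at most $3d/2$ extends to a map
$\PP^N\dashrightarrow\PP^n$ whose general fibre is a linear space.  So for such
$s$ the gonality of every smooth ACM curve in $\PP^N$ is computed by
multisecants.  This reduces the gonality part of Hartshorne's problem, for
large $s$, to the study of multisecant planes.  We have not computed the bound
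on $s$, and below it we determine the gonality only up to a constant factor.

Section~\ref{sec1} recalls what is known for curves and complete
intersections.  Section~\ref{sec2} gives the estimates for Hilbert functions
that we need.  In Section~\ref{sec3} we show that a moving set of points that
imposes dependent conditions on the canonical system of $X$ is close to being
the intersection of $X$ with a variety of complementary dimension.  The main
theorem is proved in Section~\ref{sec4}.  Section~\ref{sec5} treats curves,
with examples.

\section{Curves and complete intersections}
\label{sec1}

We work over $\CC$.  A variety in $\PP^N$ is ACM if its homogeneous coordinate
ring is Cohen--Macaulay.  For a smooth curve this is the same as projective
normality.

\head{Definition.} The {\em gonality} $\gon(Y)$ of an integral curve $Y$ is the
least degree of a nonconstant rational function on it.  For a variety $X$ of
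dimension $n$, the {\em covering gonality} $\cg(X)$ is the least $k$ for which
there is a family of curves covering $X$ whose general member is integral of
gonality $k$.  The {\em degree of irrationality} $\irr(X)$ is the least degree
of a dominant rational map $X\dashrightarrow\PP^n$.

\bigskip
One always has $\cg(X)\le\irr(X)\le\deg X$; see \cite{BDELU}.  For a smooth
nondegenerate curve $Y\subset\PP^N$ of degree $d$, let $\ell(Y)$ be the
greatest length of the intersection of $Y$ with a linear space of codimension
$2$.  Projection from that space gives $\gon(Y)\le d-\ell(Y)$.  When equality
holds the gonality is said to be {\em computed by multisecants} \cite{H2}.

\head{Theorem 1.1} \cite{Ba}, \cite{HS}.  {\em The gonality of a smooth
nonplanar curve in $\PP^3$ is computed by multisecants if}
\begin{itemize}
\item[a)] {\em it is a complete intersection, or}
\item[b)] {\em it is} ACM {\em and general in its Hilbert scheme, with eight
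possible exceptions for the degree and genus.}
\end{itemize}

\head{Theorem 1.2} \cite[4.12]{L1}, \cite{HLU}.  {\em A smooth complete
intersection curve of type $a_1\le\dots\le a_{N-1}$ and degree $d$ has gonality
at least $(a_1-1)a_2\cdots a_{N-1}$.  If $4\le a_1<a_2$, each of its maps onto
$\PP^1$ of degree less than $d$ is a linear projection.}

\bigskip
In higher dimension the closest results are the following.

\head{Theorem 1.3} \cite{BCD}, \cite{BDELU}.  {\em Let $X\subset\PP^{n+1}$ be a
smooth hypersurface of degree $d\ge 2n+1$.  Then $\cg(X)\ge d-n$.  The general
fibres of a dominant map $X\dashrightarrow\PP^n$ of degree less than $d$ lie on
lines, and exactly one of these lines passes through a general point of
$\PP^{n+1}$.}

\head{Theorem 1.4} (Chen, Church and Zhao \cite{CCZ}).  {\em Given $N$ and
$\varepsilon>0$, a general complete intersection $X\subset\PP^N$ of
hypersurfaces of sufficiently large degrees has
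$\cg(X)\ge(1-\varepsilon)\deg X$.}

\bigskip
We will not use these theorems.  Their proofs depend on having a suitable
surface through the curve, or on the form of the equations, and neither is
available for an arbitrary ACM variety.

\section{Partial degrees of a variety in $\PP^N$}
\label{sec2}

Fix $N\ge2$.  We write $a\lesssim b$ if $a\le Cb$ for a positive constant $C$
depending only on $N$.  The constants implied by $O(\ )$ also depend only on
$N$.

Let $K$ be a field containing $\CC$.  A {\em $K$-variety} is an integral closed
subscheme $Z\subseteq\PP^N_K$.  It need not be geometrically irreducible.  We
write $I_Z$ for its homogeneous ideal and $h_Z$ for the Hilbert function of its
homogeneous coordinate ring.  Let $q$ be its codimension, $\zeta$ its generic
point, and $(\OO_\zeta,{\mathfrak m}_\zeta)$ the local ring of $\PP^N_K$ there.
A form $F\in I_Z$ has, after dehomogenizing, a differential
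$dF\in{\mathfrak m}_\zeta/{\mathfrak m}_\zeta^2$.  Since the characteristic is
zero, the dimension of the span of a set of such differentials is the rank at
$\zeta$ of the Jacobian matrix.

\head{Definition.} Let $e_Z(m)$ be the dimension of the span of the $dF$ with
$F\in I_Z$ of degree $\le m$.  The {\em partial degrees} of $Z$ are
\[
\delta_i=\delta_i(Z)=\min\{m\mid e_Z(m)\ge i\},\qquad 1\le i\le q .
\]
We put $\delta_0=1$ and $\delta_{q+1}=\infty$.  One can choose successively
forms $F_1,\dots,F_q\in I_Z$ of degrees $\delta_1,\dots,\delta_q$ with
independent differentials.  We call them {\em adapted forms}, and denote by
$V_i$ the unique component of $\{F_1=\dots=F_i=0\}$ containing $Z$.  Thus
$V_0=\PP^N_K$ and $V_q=Z$.

\bigskip
This is a variant of the notion used by Chardin and Philippon \cite{CP} and by
Walsh \cite{W}, who count codimension where we count the rank of the Jacobian.
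The statements $(2.1)$ and $(2.3)$ are versions of their results.  We give
proofs because we will need transversality.

\head{Lemma 2.1.}  {\em Let $V$ be a $K$-variety of dimension $v$ whose ideal
is generated at the generic point by forms of degree $\le\delta$.  Then for
$m\ge N\delta$,}
\[
\deg V\binom{m-N\delta+v}{v}\ \le\ h_V(m)\ \le\ \deg V\binom{m+v}{v}.
\]

\pf Over the algebraic closure of $K$ the scheme $V$ is reduced and
equidimensional, and the upper bound is Chardin's theorem \cite{C} for such
schemes.

A general linear section of $V$ of codimension $v$ consists of $\deg V$ points,
which are simple zeros of $N-v$ polynomials $G_a$ of degree $\le\delta$ in
$N-v$ affine variables.  If $p$ is one of them, write
$G_a=\sum A_{ab}(y_b-p_b)$ with $\deg A_{ab}<\delta$.  Then $\det(A_{ab})$
vanishes at all the other points, but not at $p$.  So the section has Hilbert
function $\deg V$ in degrees $\ge N\delta$.  The lower bound follows by summing
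$v$ times the inequality $h_V(m)-h_V(m-1)\ge h_{V\cap H}(m)$ for a general
hyperplane $H$.

\bigskip
From now on let $B=N^{2N}$.  In the next proof we get reduced equations from a
multiplier ideal, a familiar device (compare \cite{dFE}).

\head{Lemma 2.2.}  {\em If $\delta_i\le m$ and $Bm<\delta_{i+1}$, then every
form of degree $\le m$ in $I_Z$ vanishes on $V_i$.  In particular
$h_Z(m)=h_{V_i}(m)$.}

\pf Let ${\mathfrak a}_M$ be the ideal sheaf generated by $(I_Z)_M$, and let
$b(M)$ be the height of its stalk at $\zeta$.  We may assume
${\mathfrak a}_m\ne0$.  The function $b$ is nondecreasing and at most $N$.  So
there is an $M=N^{2j}m$, with $0\le j<N$, such that $b(M)=b(N^2M)$.  Call this
value $b$.

Let $\lambda\le N$ be the log canonical threshold of ${\mathfrak a}_M$ at
$\zeta$, and let ${\mathcal J}$ be the multiplier ideal of
${\mathfrak a}_M^\lambda$.  Its formation commutes with extension of $K$.  Its
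zero set is contained in that of ${\mathfrak a}_M$, so ${\mathcal J}_\zeta$ has
height $\ge b$.  By the choice of $\lambda$, the ideal ${\mathcal J}_\zeta$ is
defined by vanishing to order at least one along a nonempty set of divisors on
a log resolution.  Hence it is a proper radical ideal.  Nadel's vanishing
theorem \cite[\S9.4]{L2} gives $H^p({\mathcal J}(\nu))=0$ for $p>0$ and
$\nu+N+1>\lambda M$.  So ${\mathcal J}$ is $NM$-regular, and is generated by
forms of degree $NM$.  These forms lie in $I_Z$.

Take a prime ${\mathfrak q}\subset\OO_\zeta$ of height $b$ containing
${\mathfrak a}_{N^2M}$.  It contains ${\mathcal J}_\zeta$, so it is a minimal
prime of this radical ideal, and ${\mathcal J}$ generates
${\mathfrak q}\OO_{\mathfrak q}$.  Therefore some $b\times b$ Jacobian minor of
our generators of ${\mathcal J}$ is not in ${\mathfrak q}$.  This minor has
degree $\le N^2M$, so it is not in $I_Z$.  We conclude that
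\[
b(m)\le b\le e_Z(NM)\le e_Z(Bm)\le i .
\]
Now the stalk of ${\mathfrak a}_m$ contains the prime ideal
$(F_1,\dots,F_i)\OO_\zeta$ of height $i$, so it is equal to it.

\bigskip
Call an index $0\le i\le q$ a {\em gap} of $Z$ if
$\delta_{i+1}>2NB\delta_i$.  The index $q$ is a gap.  If $j$ is the first gap
$\ge i$, then $\delta_j\lesssim\delta_i$.

\head{Proposition 2.3.}  {\em For every $K$-variety $Z$ we have}
\[
\delta_1\cdots\delta_q\ \lesssim\ \deg Z\ \le\ \delta_1\cdots\delta_q .
\]

\pf The second inequality is B\'ezout's \cite[12.3.1]{F}.  For the first, we
show $\delta_1\cdots\delta_i\lesssim\deg V_i$ for each gap $i$.  At the first
gap the left side is bounded.  Let $i<j$ be consecutive gaps, and let $m$ be
the largest integer with $Bm<\delta_{i+1}$.  Then $m\ge2N\delta_i$, so by
$(2.1)$ and $(2.2)$
\[
m^{N-i}\deg V_i\lesssim h_{V_i}(m)=h_Z(m)\le h_{V_j}(m)\lesssim
m^{N-j}\deg V_j .
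\]
(Chardin's upper bound holds in all degrees.)  Since
$\delta_{i+1},\dots,\delta_j\lesssim m$, we get
$\delta_{i+1}\cdots\delta_j\deg V_i\lesssim\deg V_j$, as required.

\bigskip
The last result of this section allows us to compare the degrees of two finite
schemes by looking at their Hilbert functions in a single degree.  Put
$\kappa=(N+1)^{-(2N+1)}$.

\head{Proposition 2.4.}  {\em Let $D$ and $\Gamma$ be zero-dimensional
varieties in $\PP^N$, possibly over different fields.  Let $\tau\ge1$ be an
integer such that
\[
z(m)=h_\Gamma(m)-h_D(m-\tau)
\]
is the Hilbert function of a graded quotient of a polynomial ring in $N+1$
variables.  If $z(m_0)\le\eta\,h_\Gamma(m_0)$ for some $m_0\ge\tau$ and
$\eta>0$, then}
\[
\deg\Gamma-\deg D\ \lesssim\ \eta^\kappa\deg\Gamma .
\]

\pf We have $(m+1)z(m+1)\le(m+N+1)z(m)$.  To see this, pass to an initial
ideal, and let each standard monomial $x^u$ of degree $m+1$ give weight $u_j$
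to the standard monomial $x^u/x_j$.  Each gives away a total of $m+1$, and each
monomial of degree $m$ receives at most $m+N+1$.  Put $\rho=z/h_\Gamma$, so
that $0\le\rho\le1$.  As $h_\Gamma$ is nondecreasing, it follows that
\begin{equation}
\rho(m')\le(m'/m)^N\rho(m)\qquad\mbox{for }m'\ge m\ge1 .
\label{growth}
\end{equation}

Suppose $m_1\ge\tau$ and $\rho(m_1)\le\varepsilon$, with $\varepsilon>0$.  Let
$\delta$ be the least partial degree of $D$ or $\Gamma$ exceeding $m_1$, or
$\infty$ if there is none.  We claim that
\begin{equation}
\rho(m)\lesssim\varepsilon^{1/(N+1)}\qquad\mbox{for }m_1\le m\le\delta .
\label{step}
\end{equation}
Put $L=\varepsilon^{-1/(N+1)}$ and $m_2=\lceil Lm_1\rceil$.  Since $\rho\le1$,
we may assume that $L$ is larger than any given constant.  For $m\le4Bm_2$,
inequality (\ref{growth}) gives $\rho(m)\lesssim L^N\varepsilon=1/L$.  So
assume $\delta>4Bm_2$, and consider the range $m_2\le m<\delta/B$.  Each
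partial degree of $D$ or $\Gamma$ is either $\le m_1\le m/L$ or $>Bm$, and also
$\tau\le m/L$.  By $(2.2)$ and $(2.1)$, throughout this range each of
$h_\Gamma(m)$ and $h_D(m-\tau)$ is a fixed multiple of a fixed power of $m$, up
to a factor $1+O(1/L)$.  Thus
\[
1-\rho(m)=A\,m^\beta\,(1+O(1/L)),
\]
with a real number $A$ and an {\em integer} $\beta$, both independent of $m$.
At $m=m_2$ and $m=2m_2$ we already know that the left side is $1+O(1/L)$.
Hence $2^\beta=1+O(1/L)$, which forces $\beta=0$, and then $A=1+O(1/L)$.  So
$\rho(m)\lesssim1/L$ in the whole range.  Applying (\ref{growth}) from the last
integer of the range, we reach all $m\le\delta$ at the cost of a factor
$(2B)^N$.  This proves (\ref{step}).

The two varieties have $2N$ partial degrees in all.  Starting at $m_0$ and
using (\ref{step}) at most $2N+1$ times, we obtain
$\rho(m)\lesssim\eta^\kappa$ for all large $m$.  For such $m$ we have
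$\rho(m)=1-\deg D/\deg\Gamma$.

\section{Moving points on an ACM variety}
\label{sec3}

In this section and the next, $X\subset\PP^N_\CC$ is an ACM variety with
rational singularities, of dimension $n\ge1$, codimension $c=N-n\ge1$ and
degree $d$.  The least degree of a hypersurface containing it is $s$, so that
$s\le\delta_1(X)$.  We use affine coordinates $y_b=x_b/x_0$, where
$x_0\notin I_X$.  All fields are finitely generated over $\CC$.

It is convenient to replace a family of subvarieties covering $X$ by its
generic member.

\head{Definition.} A $K$-variety $Z\subseteq X_K$ is {\em moving} if the
projection $Z\to X$ is dominant.  A {\em moving point} is a moving $K$-variety
$D=\operatorname{Spec}L$ of dimension zero.  Its degree is $[L:K]$.  It is {\em
dependent} if the restriction $H^0(X,\omega_X)\otimes K\to\omega_X\otimes\OO_D$
is not surjective.

\bigskip
For a moving point we have $\CC(X)\subseteq L$, and $X_K$ is smooth at $D$,
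with tangent space $T_D=\Der_\CC(\CC(X),L)$.  A derivation
$\partial\in\Der_\CC(K)$ extends uniquely to $L$, and its restriction to
$\CC(X)$ is a vector $v(\partial)\in T_D$.  {\em These vectors span $T_D$ over
$L$}, because $\Der_\CC(L)=L\otimes_K\Der_\CC(K)$ maps onto $T_D$.  We also let
$\partial$ act on polynomials over $K$ through their coefficients.  If $P$
vanishes at $D$, then differentiating $P(D)=0$ gives
\begin{equation}
(\partial P)(D)=-\langle dP,v(\partial)\rangle .
\label{chain}
\end{equation}

The first lemma is the trace argument that goes back to Mumford \cite{Mu} and
is used in \cite{BCD} and \cite{BDELU}.  It is the only place where we need the
singularities to be rational.

\head{Lemma 3.1.}  a) {\em Let $K=K_0(\lambda)$, with $\lambda$ transcendental
over $K_0$, and let $D\subset X_K$ be a moving point with
$v(\partial/\partial\lambda)\ne0$.  Then $D$ is dependent.}

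b) {\em Let $W$ be a moving $K$-variety of dimension $w\ge1$, let
$\varphi=(\varphi_1,\dots,\varphi_w)$ be a transcendence basis of $K(W)$ over
$K$, and put $K'=K(\varphi)$.  Then the generic fibre
$\operatorname{Spec}K(W)\subset X_{K'}$ of $\varphi$ is a dependent moving
point.}

\pf a) Put $\partial_1=\partial/\partial\lambda$, and choose
$\partial_2,\dots,\partial_n\in\Der_\CC(K)$ so that the $v(\partial_a)$ form a
basis of $T_D$.  A section $\psi$ of $\omega_X$ is a regular $n$-form on a
resolution of $X$.  So its pull-back is regular on a smooth projective model of
$L$, and the trace of this pull-back is regular on any smooth projective model
of $K$.  We may take that model to be $T\times\PP^1$, with $T$ a model of
$K_0$.  Every regular form on it comes from $T$.  Hence
\[
0=(\Tr\psi)(\partial_1,\dots,\partial_n)
=\Tr_{L/K}\,\psi\bigl(v(\partial_1),\dots,v(\partial_n)\bigr).
\]
The last expression defines a nonzero $K$-linear functional on
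$\omega_X\otimes\OO_D$, and we have shown that it kills $H^0(\omega_X)$.

b) The field $K(W)$ is generated over $K$ by the coordinates $y_b$.  So it is
the residue field of a moving point of $X_{K'}$, and the nonzero $K$-derivation
$\partial/\partial\varphi_1$ does not kill $\CC(X)$.  Now apply a).

\bigskip
The ACM hypothesis is used through the next lemma, which turns equations of a
dependent point into equations of $X$.

\head{Lemma 3.2.}  {\em Let $D\subset X_K$ be a dependent moving point, and let
$f_1,\dots,f_n\in I_D$ be forms whose differentials are independent on $T_D$.
Put $\tau=\sum\deg f_a$.  Then there is a form $g\notin I_D$ of degree $\tau$
such that}
\[
g\,I_D\subseteq I_{X_K}+(f_1,\dots,f_n).
\]

\pf Let $R$ be the homogeneous coordinate ring of $X_K$, with irrelevant ideal
${\mathfrak m}$, and let $A=R/{\mathfrak p}$ be that of $D$.  Since $D$ lies in
the smooth locus, Serre duality identifies the transpose of the restriction map
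for $\omega_X$ with the natural map
$\Ext^n(\OO_D,\OO_{X_K})\to H^n(\OO_{X_K})$.  So there is a nonzero element
$\xi$ in the kernel of the latter.

The only nonzero local cohomology module of $R$ is
$H^{n+1}_{\mathfrak m}(R)=\bigoplus_jH^n(\OO_{X_K}(j))$.  Therefore the local
cohomology sequence of the complex ${\bf R}\!\Hom_R(A,R)$ gives an exact
sequence
\[
0\to\Ext^n_R(A,R)\to\bigoplus_j\Ext^n(\OO_D,\OO_{X_K}(j))\to
\Hom_R(A,H^{n+1}_{\mathfrak m}(R)).
\]
The last term is a submodule of $H^{n+1}_{\mathfrak m}(R)$, and by
functoriality for $R\to A$ the last map is the natural one.  Thus $\xi$ is an
element of degree $0$ of $\Ext^n_R(A,R)$.  It is killed by ${\mathfrak p}$.  It
stays nonzero after localizing at ${\mathfrak p}$, since the middle term is a
torsion-free $A$-module.

The Koszul complex of $f_1,\dots,f_n$ over $R$ maps to $A$.  Whether or not it
is acyclic, this induces a map of graded $R$-modules
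\[
\Ext^n_R(A,R)\to\bigl(R/(f_1,\dots,f_n)\bigr)(\tau).
\]
This map is an isomorphism at ${\mathfrak p}$, because the $f_a$ are a regular
system of parameters of $R_{\mathfrak p}$.  Any form $g$ representing the image
of $\xi$ has the required properties.

\head{Lemma 3.3.}  {\em Let $Z$ be a moving $K$-variety of codimension $j$ in
$X_K$, which has positive dimension or is a dependent point.  Let $m\ge1$, and
suppose that the ideal of $Z$ in $X_K$ is generated at its generic point by $j$
forms of degree $\le m$.  Then}
\[
e_Z(m)\le j+e_X((n+1)m).
\]

\pf First let $Z$ be a point, so $j=n$.  For a form $P\in I_Z$ of degree
$\le m$, use $(3.2)$ to write $gP=G+\sum A_af_a$, with $G\in I_{X_K}$ of degree
$\le(n+1)m$.  At $Z$ this gives $g\,dP=dG+\sum A_a\,df_a$, and $g$ does not
vanish there.  The inequality follows.

Now let $\dim Z=w=n-j\ge1$.  After renumbering, the restrictions
$\varphi_1,\dots,\varphi_w$ of $y_1,\dots,y_w$ to $Z$ are a transcendence basis
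of $K(Z)$.  Let $D'\subset Z_{K'}$ be the dependent point given by $(3.1b)$.
It lies over the generic point of $Z$, and the $w$ linear forms
$x_b-\varphi_bx_0$ cut $Z_{K'}$ transversally at $D'$.  So
$e_{D'}(m)\ge e_Z(m)+w$.  These linear forms and the $j$ given forms have
independent differentials on $T_{D'}$.  The first case, applied to $D'$, gives
the result.

\bigskip
A form of low degree vanishing at $D$ might be highly tangent to a subvariety
of $X$ through $D$ without containing it.  We exclude this by differentiating
with respect to the parameters of the family.  The argument is of the kind used
for zero estimates in transcendence theory.

\head{Lemma 3.4.}  {\em Let $D$ be a moving point, with adapted forms
$F_1,\dots,F_N$, and let $i$ be a gap of $D$.  Let $f_1,\dots,f_j$ be chosen
among $F_1,\dots,F_i$ so that their differentials, restricted to $T_D$, are a
basis of the span of the restrictions of $dF_1,\dots,dF_i$.  Let $W$ be the
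component of $X_K\cap\{f_1=\dots=f_j=0\}$ through $D$.  Then $F_1,\dots,F_i$
vanish on $W$.}

\pf If $j=n$, then $W=D$, so assume $j<n$.  Choose
$\partial_1,\dots,\partial_n\in\Der_\CC(K)$ such that the $v(\partial_a)$ are a
basis of $T_D$.  By (\ref{chain}) we can number them so that
$\det(\partial_af_l)_{a,l\le j}$ is nonzero at $D$.  For $j<b\le n$ put
\[
\theta_b(P)=\det\begin{pmatrix}
\partial_1f_1&\cdots&\partial_1f_j&\partial_1P\\
\vdots&&\vdots&\vdots\\
\partial_jf_1&\cdots&\partial_jf_j&\partial_jP\\
\partial_bf_1&\cdots&\partial_bf_j&\partial_bP
\end{pmatrix}.
\]
This is a $\CC$-derivation of the polynomial ring over $K$, compatible with
setting $x_0=1$.  It kills the $f_l$.  It preserves $I_{X_K}$, because $X$ is
defined over $\CC$.  So it induces a derivation of the regular local ring
$(\OO_{W,D},{\mathfrak n})$.  By (\ref{chain}), for $P\in{\mathfrak n}$ we have
$\theta_b(P)(D)=\langle dP,w_b\rangle$, where the tangent vector $w_b$ to $W$
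is a nonzero multiple of $v(\partial_b)$ plus a combination of
$v(\partial_1),\dots,v(\partial_j)$.  Hence $w_{j+1},\dots,w_n$ are a basis of
the tangent space of $W$ at $D$.

Let $l\le i$.  The form $\theta_b(F_l)$ vanishes at $D$, since the last column
of the determinant is there a combination of the others.  Its degree is at most
$N\delta_i$, and $i$ is a gap, so by $(2.2)$ it vanishes on $V_i$.  The ideal
of $V_i$ is generated at $D$ by $F_1,\dots,F_i$.  Therefore the proper ideal
${\mathfrak a}=(F_1,\dots,F_i)\OO_{W,D}$ is stable under all the $\theta_b$.

Suppose ${\mathfrak a}\ne0$, and take $P\in{\mathfrak a}$ of least
${\mathfrak n}$-adic order $\mu\ge1$.  The map
${\mathfrak n}^\mu/{\mathfrak n}^{\mu+1}\to{\mathfrak n}^{\mu-1}/{\mathfrak
n}^\mu$ induced by $\theta_b$ is differentiation of forms in the direction
$w_b$.  In characteristic zero one of these derivatives of the leading form of
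$P$ is nonzero.  Then $\theta_b(P)\in{\mathfrak a}$ has order $\mu-1$, a
contradiction.  So ${\mathfrak a}=0$.

\bigskip
We can now describe all dependent moving points.  Given such a point $D$, go
through its adapted forms $F_1,\dots,F_N$ in order, and keep each one whose
differential on $T_D$ is independent of those already kept.  This produces
forms $f_1,\dots,f_n$, of degrees $t_1\le\dots\le t_n$.  Let
$V\subset\PP^N_K$ be the component of $\{f_1=\dots=f_n=0\}$ through $D$.  It
has dimension $c$ and meets $X_K$ transversally at $D$.

\head{Theorem 3.5.}  {\em Let $D$ be a dependent moving point of degree $k$.
Let $t_1,\dots,t_n$ and $V$ be as above, and put $a=\deg V$.  Then}
\begin{itemize}
\item[a)] $t_1\cdots t_n\,d\lesssim k$.
\item[b)] $s\lesssim\delta_{n+1}(D)$.
\item[c)] $0\le ad-k\lesssim\bigl(k/(sd)\bigr)^\kappa\,ad$.
\end{itemize}

\pf Let $u_1\le\dots\le u_N$ be the numbers
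$t_1,\dots,t_n,\delta_1(X),\dots,\delta_c(X)$ in increasing order.  We first
show that
\begin{equation}
u_i\lesssim\delta_i(D)\qquad\mbox{for }1\le i\le N .
\label{inter}
\end{equation}
Passing to the next gap, we may assume that $i$ is a gap of $D$.  Put
$m=\delta_i(D)$.  Let $f_1,\dots,f_j$ be the forms kept among $F_1,\dots,F_i$,
and let $W$ be as in $(3.4)$.  It is moving because it contains $D$, and it
equals $D$ if its dimension is zero.  The forms $F_1,\dots,F_i$ vanish on $W$.
Their Jacobian has rank $i$ at $D$, and hence at the generic point of $W$.  By
$(3.3)$,
\[
i\le e_W(m)\le j+e_X((n+1)m).
\]
Now $t_1,\dots,t_j\le m$, and $e_X((n+1)m)$ is the number of partial degrees of
$X$ that are $\le(n+1)m$.  So $u_i\le(n+1)m$, which proves (\ref{inter}).

\begin{itemize}
\item[a)] Apply $(2.3)$ to $X$ and to $D$.  We get
\[
t_1\cdots t_n\,d\le u_1\cdots u_N\lesssim\delta_1(D)\cdots\delta_N(D)
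\lesssim k .
\]

\item[b)] One of $u_1,\dots,u_{n+1}$ is a partial degree of $X$, so
$s\le u_{n+1}$.

\item[c)] We compare $D$ with the intersection of $X$ and a generic translate
of $V$.  Let $U$ be a square matrix of indeterminates of size $N+1$, and let
$\lambda$ be one more indeterminate.  Put $K_1=K(U)$, $K_2=K_1(\lambda)$ and
$\OO=K_1[\lambda]_{(\lambda)}$.  The matrix $\sigma=1+\lambda U$ is invertible
over $\OO$, and over $K_2$ it is the generic point of $GL_{N+1}$ over
$K(\lambda)$.  Let $\Gamma=X_{K_2}\cap\sigma V_{K_2}$.  By generic
transversality and B\'ezout's theorem it is finite of degree $ad$.

The scheme $\Gamma$ is integral.  Indeed, it is the generic fibre over
$GL_{N+1}$ of the scheme of triples $(\sigma,x,y)\in GL_{N+1}\times X\times V$
with $x=\sigma y$.  This scheme is a Zariski locally trivial bundle over
$X\times V$, whose fibre is the stabilizer of a point of $\PP^N$, a connected
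group.  And $X\times V$ is integral because $X$ is geometrically integral.

Let $S=K_1[x_0,\dots,x_N]$, and let $J\subset S$ be the reduction modulo
$\lambda$ of $I_\Gamma\cap\OO[x_0,\dots,x_N]$.  By flatness in each degree,
$S/J$ has Hilbert function $h_\Gamma$.  We extend $I_X$, $I_V$ and $I_D$ to
$S$, where they remain prime.  Clearly $I_X+I_V\subseteq J$.  Since $V$ meets
$X$ transversally at $D$, the scheme $X_\OO\cap\sigma V_\OO$ is \'etale over
$\OO$ at the point $D$ of its closed fibre.  So $D$ lies in the closure of
$\Gamma$, and $J\subseteq I_D$.

Take the form $g$ of $(3.2)$, of degree $\tau=\sum t_l$.  Then
$gI_D\subseteq J\subseteq I_D$ and $g\notin I_D$, so $J:g=I_D$.  The exact
sequence
\[
0\to(S/I_D)(-\tau)\stackrel{g}{\to}S/J\to S/(J,g)\to0
\]
shows that $z(m)=h_\Gamma(m)-h_D(m-\tau)$ is a Hilbert function, as needed for
$(2.4)$.

By a) we have $\tau\lesssim k/d$.  So it is enough to prove
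$ad-k\lesssim(\tau/s)^\kappa ad$, and for this we may assume $s>(N+1)\tau$.
Put $m_0=s-1$.  If $P\in I_D$ has degree $m_0-\tau$, then
$gP\in(f_1,\dots,f_n)$, because $I_X$ is zero in degree $m_0$.  As
$g\notin I_V$, it follows that $P\in I_V$.  Thus
$h_D(m_0-\tau)=h_V(m_0-\tau)$.  Also $h_\Gamma(m_0)\le h_V(m_0)$, since
$\Gamma\subset\sigma V$.  By $(2.1)$,
\[
\frac{h_D(m_0-\tau)}{h_\Gamma(m_0)}\ge
\binom{m_0-(N+1)\tau+c}{c}\Big/\binom{m_0+c}{c}\ge1-\frac{c(N+1)\tau}{s}.
\]
Now $(2.4)$, with $\eta=c(N+1)\tau/s$, gives the upper bound for $ad-k$.  The
lower bound holds because $z\ge0$.
\end{itemize}

\section{Covering gonality and maps of low degree}
\label{sec4}

We keep the hypotheses and notation of Section~\ref{sec3}.

\head{Lemma 4.1.}  {\em There is an integer $s_0\ge2$, depending only on $N$,
such that the following hold whenever $s\ge s_0$.}
\begin{itemize}
\item[a)] {\em A dependent moving point $D\subset X_K$ of degree $k\le3d/2$ has
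$k>3d/4$, and lies on a $c$-plane in $\PP^N_K$ that meets $X_K$ transversally
at $D$.}
\item[b)] {\em No moving variety of positive dimension lies in a $c$-plane.}
\end{itemize}

\pf For large $s$ and $k\le3d/2$, we get $k>3ad/4$ from $(3.5c)$.  Hence
$a=1$, so $V$ is linear.  This proves a).

If a moving variety $Z$ of positive dimension lies in a $c$-plane, then the
dependent point $D'$ constructed in the proof of $(3.3)$ has
$e_{D'}(1)\ge e_Z(1)+1\ge n+1$.  So $\delta_{n+1}(D')=1$, and $s$ is bounded by
$(3.5b)$.

\bigskip
Here is the main theorem.

\head{Theorem 4.2.}  {\em There are positive constants $\alpha$, $C$, $\kappa$
and $s_0$, depending only on $N$, with the following properties.  Let
$X\subsetneq\PP^N_\CC$ be any} ACM {\em variety with rational singularities, of
dimension $n\ge1$ and degree $d$, and let $s$ be the least degree of a
hypersurface containing it.}
\begin{itemize}
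\item[a)] {\em $\cg(X)\ge\alpha d$.}
\item[b)] {\em $\cg(X)\ge(1-Cs^{-\kappa})\,d$.}
\item[c)] {\em If $s\ge s_0$, every dominant rational map
$\varphi:X\dashrightarrow\PP^n$ of degree at most $3d/2$ is the restriction of
a rational map $\PP^N\dashrightarrow\PP^n$ whose general fibre is a dense open
subset of a linear space of dimension $N-n$.  In particular this holds for
every map of degree $\irr(X)$.}
\end{itemize}

\pf Let $k=\cg(X)$, so that $k\le d$.  After a finite extension of the function
field $K$ of its base, the generic member of a covering family of $k$-gonal
curves is a moving curve $W\subseteq X_K$ with a rational function of degree
$k$.  By $(3.1b)$ the generic fibre of this function is a dependent moving
point of degree $k$.  So a) follows from $(3.5a)$, and b) follows from $(3.5c)$
since $a\ge1$.

For c) we use the family of linear spaces spanned by the fibres, as is done for
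hypersurfaces in \cite{BCD}.  Let $K=\CC(\PP^n)$, and let $D\subset X_K$ be the
generic fibre of $\varphi$.  It is dependent by $(3.1b)$, so it lies on a
$c$-plane $\Lambda\subset\PP^N_K$ as in $(4.1a)$.  This plane defines a
morphism to the Grassmannian from a smooth projective variety $T$ birational to
$\PP^n$.  Let $I\subset T\times\PP^N$ be the corresponding family of $c$-planes
$\Lambda_b$, and let $\pi:I\to\PP^N$ be the projection.  The variety $I$ is
smooth of dimension $N$, and $D$ is a point of its generic fibre $\Lambda$.

We claim that $D$ is the only point of $I$ lying over the generic point of $X$.
Let $y$ be any such point, and let $b\in T$ be its image, with residue field
$K_b$.  The closure $Z$ of $y$ in $\Lambda_b$ is a moving $K_b$-variety.  By
$(4.1b)$ it has dimension zero.  So $\CC(X)$ embeds in a finite extension of
$K_b$, and therefore $b$ is the generic point of $T$.  Since $K$ is purely
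transcendental over $\CC$ and the vectors $v(\partial)$ span $T_Z$, the point
$Z$ is dependent by $(3.1a)$.  Hence $\deg Z>3d/4$.  A component of
$\Lambda\cap X_K$ containing $Z$ is moving, so by $(4.1b)$ it is $Z$ itself.
The same statements hold for $D$.  But the degrees of the components of
$\Lambda\cap X_K$ add up to at most $d$ \cite[12.3.1]{F}.  Thus $Z=D$.

Next, $\pi$ is \'etale at $D$.  For the closure $X'$ of $D$ in $I$ maps
birationally onto $X$, and is generically finite over $T$.  So at a general
point of $X'$, with image $(b,x)\in T\times X$, the tangent space of $I$ is the
direct sum of those of $X'$ and $\Lambda_b$.  These map isomorphically to
$T_xX$ and $T_x\Lambda_b$, which are complementary by transversality.

Since $\pi$ is proper, it follows that it is finite and \'etale over a
neighborhood of the generic point of $X$.  Its degree there is $1$, because the
residue field of $D$ is $\CC(X)$.  So $\pi$ is an isomorphism over this
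neighborhood, and
$\PP^N\stackrel{\pi^{-1}}{\dashrightarrow}I\to T\dashrightarrow\PP^n$ is the
required extension of $\varphi$.

\section{ACM curves, and AG curves in $\PP^4$}
\label{sec5}

For curves the preceding results say something about every rational function.

\head{Corollary 5.1.}  {\em Let $Y\subset\PP^N$ be a smooth} ACM {\em curve of
degree $d$, let $s$ be the least degree of a hypersurface containing it, and
let $\varphi$ be a rational function of degree $k\ge1$ on $Y$.}

a) {\em The function $\varphi$ is a quotient of two forms of some degree
$a\lesssim k/d$, with $0\le ad-k\lesssim(k/(sd))^\kappa ad$.}

b) {\em If $s\ge s_0$ and $k\le3d/2$, then $\varphi$ is the projection from a
linear space of codimension $2$.  Hence for $s\ge s_0$ we have
$\gon(Y)=d-\ell(Y)$.}

c) {\em In particular, for a postulation character of} AG {\em curves in
$\PP^4$ with $s\ge s_0$, the stratification of the smooth curves in the Hilbert
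scheme by gonality coincides with their stratification by the greatest order of
a multisecant plane.}

\pf Apply $(3.5)$ to the generic fibre $D$ of $\varphi$.  Here $V$ is a
hypersurface of degree $a\le t_1\lesssim k/d$ that contains $D$ but not $Y_K$.
So $\OO_Y(a)\otimes\varphi^*\OO_{\PP^1}(-1)$ has a nonzero section over $K$,
and hence over $\CC$.  Multiplying it by the two sections that define
$\varphi$, we get sections of $\OO_Y(a)$ with quotient $\varphi$.  They are
restrictions of forms because $Y$ is ACM.  This proves a).  In the situation of
b) we have $a=1$, as in the proof of $(4.1)$, and c) is a special case of b).

\bigskip
As an application we find the gonality of the general curve in some families
of AG curves.  Take a general skew-symmetric matrix of size $M=2t+1$ whose
entries are forms of degree $b\ge1$ on $\PP^4$.  Its submaximal Pfaffians
define a smooth AG curve $Y$, along which the matrix has corank exactly $3$.
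The resolution of Buchsbaum and Eisenbud \cite{BE} gives
\[
s=tb,\qquad d=\tfrac16\,b^3t(t+1)(2t+1),\qquad\omega_Y\cong\OO_Y(Mb-5).
\]
For $b=1$ these curves belong to the range considered in \cite[3.12]{H1}, and
the case $t=3$ is the example \cite[3.11]{H1}.

\head{Proposition 5.2.}  {\em There is a $t_0$ such that for all $t\ge t_0$ and
$b\ge1$ the general such curve has gonality $d-6$.}

\pf By $(5.1b)$ we must show $\ell(Y)=6$.  If $Y$ had no $6$-secant plane, then
Castelnuovo's virtual number of these planes (see \cite[VIII.4]{ACGH} or
\cite[\S1]{ELMS}),
\[
\sum_{i=0}^3\frac{(-1)^i}{4-i}\binom{d-3-i}{3-i}\binom{d-4-i}{3-i}
\binom{g_Y}{i},
\]
would be zero.  But the genus satisfies $g_Y\le3d^2/t^2$, so this number is
asymptotic to $d^6/144$ as $t\to\infty$, uniformly in $b$.  Thus
$\ell(Y)\ge6$.

The subschemes $Z$ of length $7$ lying in planes of $\PP^4$ depend on at most
$6+14=20$ parameters.  So it is enough to show that, for each such $Z$, the
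matrices whose curve contains $Z$ have codimension $\ge21$ among those that
have corank $\le3$ everywhere.  Let $A=H^0(\OO_Z)$, and let $S_b$ be the space
of forms of degree $b$.  Trivializing $\OO_Z(1)$ by a linear form, we map $S_b$
onto a subspace $P\subseteq A$ that contains $1$ and generates $A$ as an
algebra.  Write the matrix as $\mu\in S_b\otimes\Lambda^2E$, with $\dim E=M$.
If $Z\subset Y$, the cokernel of $\mu$ on $Z$ is isomorphic to $Q=A^3$.  So
there is a linear map $q:E\to Q$, whose image $U$ generates $Q$ over $A$, such
that $\mu$ is in the kernel of
\[
\Phi_q:S_b\otimes\Lambda^2E\to Q\otimes E,\qquad
f\otimes(x\wedge y)\mapsto fq(x)\otimes y-fq(y)\otimes x .
\]
Put $u=\dim U$.  Splitting $E=U\oplus\ker q$, we see that the rank of $\Phi_q$
is $(M-u)\dim(PU)$ plus the rank of $P\otimes\Lambda^2U\to Q\otimes U$.

If $U\ne Q$, then $U$ is not an $A$-submodule, so $\dim PU\ge u+1$.  The maps
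$q$ of rank $u$ depend on $u(M+21-u)$ parameters.  Hence these matrices have
codimension at least $M-22u\ge M-440$, which suffices for large $t$.

If $U=Q$, the cokernel of $P\otimes\Lambda^2Q\to Q\otimes Q$ is
$\operatorname{Sym}^2_AQ$, because $P$ contains $1$ and generates $A$.  It has
dimension $42$, so $\Phi_q$ has rank $21M-42$.  The kernel of $\Phi_q$ depends
only on the orbit of $q$ under $GL_3(A)$, and these orbits depend on $21M-63$
parameters.  So the codimension is at least $21$ in this case too.

\bigskip
The following examples show the role of the hypotheses in Theorem $4.2$.

\head{Example 5.3.} For $N\ge3$ there are smooth rational curves in $\PP^N$
through any number of general points.  They have gonality $1$, with $d$ and $s$
as large as we please, so the ACM condition cannot be dropped.  The cone over a
smooth ACM curve is a normal ACM surface with the same $d$ and $s$, and it is
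covered by lines.  So some restriction on the singularities is also necessary.

\head{Example 5.4.} In $(4.2b)$ it is not enough for $d$ to be large.  A smooth
curve $Y\sim mH-K$ on the cubic scroll in $\PP^4$ is AG \cite[3.1]{H1}, of
degree $3m+5$.  The ruling cuts on it a pencil of degree $m+2$, which is about
$d/3$.  Also, the constant $\alpha$ must depend on $N$.  For a smooth plane
curve of degree $m$, embedded by the forms of degree $b<m$, is ACM of degree
$bm$ and has gonality $m-1$.

\head{Example 5.5.} The exponent in $(4.2b)$ cannot be larger than $1$.  Let
$\Pi\subset\PP^N$ be a linear space of codimension $2$, and let $s\ge2$.  A
general hypersurface of degree $s$ containing $\Pi$ has singular locus of
dimension $\le N-4$.  So $N-2$ further general hypersurfaces of degree $s$ cut
on it a smooth curve, of degree $d=s^{N-1}$.  This curve meets $\Pi$ in
$s^{N-2}$ points, and its gonality is at most $(1-1/s)d$.

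\head{Problem 5.6.} Decide whether $(4.2b)$ holds with $\kappa=1$.  Find the
least $s_0$ for which $(5.1b)$ holds for all smooth AG curves in $\PP^4$, and
describe the pencils of least degree on those with $s<s_0$.

\end{document}
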